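\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cjt}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The Lehmer problem in special characteristic]{On the Lehmer problem for Drinfeld modules in special characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Lehmer's problem for the canonical height of a Drinfeld module $\varphi$ of special characteristic over a global function field $K$. We prove the conjectured bound $\hh(\alpha)\geq c/[K(\alpha):K]$ for all non-torsion points, with no logarithmic loss, whenever $\varphi$ has one place of supersingular reduction. This settles the problem for all modules of rank two in special characteristic. The degree may even be taken over the field generated by the torsion prime to the characteristic. We also obtain the corresponding bound for separable points on powers of $\varphi$. The proof combines a discriminant inequality having a linear error term with an amplification of Frobenius congruences by inseparable endomorphisms.
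\end{abstract}

\maketitle

\section{Introduction}

Lehmer's problem asks whether the height of a non-zero algebraic number of degree $D$, other than a root of unity, is at least a constant times $1/D$. Dobrowolski \cite{Dob79} proved this up to a power of $\log D$. Amoroso and Zannier \cite{AZ00} obtained such a bound with $D$ the degree over the maximal abelian extension, and Amoroso and David \cite{AD99} treated points in any dimension. In function field arithmetic, Denis \cite{Den92} attached a canonical height $\hh$ to a Drinfeld module over a global function field $K$, and asked whether
\begin{equation}\label{eq:lehmer}
\hh(\alpha)\geq \frac{c}{[K(\alpha):K]}
\end{equation}
for all non-torsion points $\alpha$. In generic characteristic, bounds of Dobrowolski's type are due to Denis for the Carlitz module, and to Demangos \cite{Dem18} and Bosser--Galateau \cite{BG19} under hypotheses such as complex multiplication. Points in abelian and related extensions were studied by David--Pacheco \cite{DP08} and Bauch\`ere \cite{Bau15}.

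The closest earlier work in special characteristic is that of Ghioca \cite{Ghi07}, who considers the problem in every characteristic. By estimating local heights he obtains a lower bound $c/[K(\alpha):K]^k$ in special characteristic, with $k$ depending on the module. He also shows that the local form of \eqref{eq:lehmer} is false, so a global argument is needed to reach the exponent $1$.

Let $A$ be the ring of functions on a smooth projective geometrically connected curve over $\FF_q$ that are regular away from one closed point. Let $\varphi$ be a Drinfeld $A$-module over $K$ of special characteristic $\mfp\neq0$. We call a place of $K$ \emph{supersingular} if $\varphi$ has potentially good supersingular reduction there. Write $K_\varphi$ for the extension of $K$ generated by the $b$-torsion points for all $b\in A\setminus\mfp$. Our main result is the following.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:int}
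Suppose that $\varphi$ has a supersingular place or is isotrivial. There is a constant $c>0$ such that
$$\hh(\alpha)\geq\frac{c}{[F(\alpha):F]}$$
for all non-torsion $\alpha$, in each of the following cases:
\begin{enumerate}
\item $F=K_\varphi$ and $\alpha\in\oK$;
\item $F=K_\varphi K^{\ab}$ and $\alpha\in K^{\sep}$.
\end{enumerate}
In particular, \eqref{eq:lehmer} holds for all non-torsion $\alpha\in\oK$.
\end{thm}

The exponent is optimal, as the division points of a fixed non-torsion point show. The hypothesis always holds in rank at most two (Lemma \ref{lem:rank2}), which gives the next statement.

\begin{cor}\label{cor:int}
Inequality \eqref{eq:lehmer}, and both bounds of Theorem \ref{thm:int}, hold for every Drinfeld module of special characteristic and rank at most two over a global function field.
\end{cor}

For $\alpha=(\alpha_1,\ldots,\alpha_n)$, put $\hh(\alpha)=\sum_i\hh(\alpha_i)$. The \emph{obstruction index} $\omega_K(\alpha)$ is the least degree of a non-zero polynomial over $K$ vanishing at $\alpha$. It is at most $n[K(\alpha):K]^{1/n}$. We also prove the analogue of the bound conjectured for tori in \cite{AD99}.

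\begin{thm}[see Theorem \ref{thm:dim}]\label{thm:intdim}
Suppose that $\varphi$ is not isotrivial and has a supersingular place. For every $n\geq1$ there is $c_n>0$ with the following property. If $\alpha\in(K^{\sep})^n$ lies in no proper algebraic subgroup of $\mathbb G_a^n$ that is stable under $\varphi_b$ for some non-constant $b\in A$, then
$$\hh(\alpha)\geq \frac{c_n}{\omega_K(\alpha)}.$$
\end{thm}

These results cover only part of the general conjecture. We prove nothing in generic characteristic, or for non-isotrivial modules with no supersingular place.

\begin{cjt}[cf. \cite{Den92,Ghi07}]\label{cjt}
For every Drinfeld module over $K$ there is $c>0$ such that \eqref{eq:lehmer} holds for all non-torsion $\alpha\in\oK$.
\end{cjt}

Our method starts from Dobrowolski's Frobenius congruence, used in a determinant as in \cite{CS82}. At a supersingular place $v$, a power of Frobenius lifts to an endomorphism $\Phi$ of $\varphi$. Hence the conjugates of $\Phi(\alpha)$ are $v$-adically close to those of $\alpha$. Habegger \cite{Hab13} used a single supersingular prime in a similar way for torsion fields of elliptic curves. For ramified extensions we use a congruence of the type introduced by Amoroso and Dvornicich \cite{ADv00}, together with the centrality of a decomposition group, as in \cite{ADZ14,Hab13}.

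Two features of special characteristic remove the logarithmic losses. First, $\Phi$ preserves a disc around $0$ at \emph{every} place. The error term in the discriminant estimate for $N$ points is therefore $O(N)$, whereas for a general rational map it is $O(N\log N)$ \cite{Bak06}. Second, $\Phi$ is inseparable, so each application of $\Phi$ at least doubles the strength of a congruence. A bounded number of applications overcomes the error term, and this multiplies the height only by a constant.

Section \ref{sec:prelim} recalls the background and constructs $\Phi$. The discriminant inequality is established in Section \ref{sec:disc}. Section \ref{sec:lower} contains the proofs of Theorems \ref{thm:int} and \ref{thm:intdim}, and ends with a discussion of the remaining cases of Conjecture \ref{cjt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The symbols below are fixed once and for all.

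\medskip
\begin{tabular}{l@{\quad=\quad}p{0.76\textwidth}}
$K$ & a global function field containing $\FF_q$.\\
$\oK$ & an algebraic closure of $K$, containing $K^{\sep}$ and $K^{\ab}$.\\
$G_K$ & $\Aut(\oK/K)$, with Haar probability measure $d\gamma$.\\
$q_w$ & the order of the residue field at a place $w$ of $K$.\\
$|\cdot|_w$ & a fixed extension to $\oK$ of $x\mapsto q_w^{-\operatorname{ord}_w(x)}$.\\
$\log^+$ & $\max(0,\log)$.
\end{tabular}
\medskip

Integrals are over $G_K$, and each of them is a finite average. The product formula and the Weil height take the form
\begin{equation}\label{eq:product}
\sum_w\int\log|\gamma x|_w\,d\gamma=0\quad(x\in\oK^\times),\qquad
h(x)=\sum_w\int\log^+|\gamma x|_w\,d\gamma.
\end{equation}

\subsection{Drinfeld modules and canonical heights}
We refer to \cite[Chapter 4]{Gos96} and \cite{Den92}. If $\varphi$ has rank $r$ and $a\neq0$, then $\varphi_a(T)$ is an additive polynomial of degree $q^{r\deg a}$. Its linear coefficient is a constant of $K$, and it vanishes exactly when $a\in\mfp$. If $a$ generates a power of $\mfp$, the lowest term of $\varphi_a$ has degree $q^{\hgt(\varphi)\deg a}$, where $1\leq\hgt(\varphi)\leq r$ is the height of the module. A module is \emph{supersingular} if its height equals its rank. It is \emph{isotrivial} if it is isomorphic over $\oK$ to a module with coefficients in $\overline\FF_q$.

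Drinfeld modules have potentially stable reduction. That is, for each $w$ there is $u\in\oK^\times$ such that $u\varphi u^{-1}$ has $w$-integral coefficients and reduces to a Drinfeld module of positive rank. The reduction is good if this rank is $r$.

The canonical height is
$$\hh(x)=\lim_{k\to\infty}h(\varphi_{a^k}(x))/\deg\varphi_{a^k},$$
for any non-constant $a\in A$. It is $G_K$-invariant, and by Northcott's theorem it vanishes exactly on torsion points. It is compatible with isomorphisms of modules. A finite extension of $K$ multiplies it by a positive constant.

\subsection{Frobenius lifts}

\begin{Def}
A \emph{Frobenius lift} at a place $v$ is a monic additive polynomial $\Phi\in K[T]$ of degree $Q=q_v$, with $v$-integral coefficients, such that $\Phi'=0$ and $\Phi\equiv T^Q\pmod v$.
\end{Def}

\begin{lem}\label{lem:lift}
Suppose that $\varphi$ has a supersingular place or is isotrivial. After a finite separable extension of $K$ and an isomorphism of $\varphi$, there is a place $v$ of good reduction and a Frobenius lift $\Phi$ at $v$ with the following properties.
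\begin{enumerate}
\item $\Phi$ commutes with $\varphi$, and $\hh(x)=\lim_kQ^{-k}h(\Phi^k(x))$, where $\Phi^k$ is the $k$-th iterate. If there is a supersingular place, $\Phi=\varphi_a$ for a generator $a$ of a power of $\mfp$.
\item The place $v$ is unramified in $K_\varphi$, and its decomposition groups in $\Gal(K_\varphi/K)$ and $\Gal(K_\varphi K^{\ab}/K)$ are central.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ generate a power of $\mfp$. After adjoining a $(\deg\varphi_a-1)$-th root of its leading coefficient, we can rescale $\varphi$ so that $\varphi_a$ is monic.

Let $v$ be a supersingular place, and let $u\varphi u^{-1}$ have good reduction there. The leading coefficient of $u\varphi_au^{-1}$ is a unit, so $|u|_v=1$. Thus $\varphi$ itself has good reduction, and $\varphi_a$ reduces to a monomial. Replace $a$ by a power so that $Q=\deg\varphi_a$ is a power of $q_v$, and replace $K$ by $K\FF_Q$. Then $\Phi=\varphi_a$ is a Frobenius lift at a place above $v$.

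If $u\varphi u^{-1}$ has constant coefficients, the same leading coefficient shows that $u\in\overline\FF_q$. Then $\varphi$ has constant coefficients and $\hh=h$. In this case take any $v$ and $\Phi=T^{q_v}$.

For (2), let $b\notin\mfp$. Reduction at $v$ is injective on $\ker\varphi_b$. Let $\sigma$ lie in the decomposition group of $K(\ker\varphi_b)/K$ and induce the $Q^j$-th power map on the residue field. Then $\sigma\lambda\equiv\Phi^j(\lambda)$, and hence $\sigma\lambda=\Phi^j(\lambda)$, for all $\lambda\in\ker\varphi_b$. So inertia acts trivially. Moreover $\sigma$ is central, because $\Phi$ is defined over $K$. The assertion for the compositum follows, since its Galois group embeds in $\Gal(K_\varphi/K)\times\Gal(K^{\ab}/K)$.
\end{proof}

\begin{lem}\label{lem:rank2}
If $\hgt(\varphi)=r$, then $\varphi$ is isotrivial. If $\hgt(\varphi)=r-1$, then $\varphi$ is isotrivial or has a supersingular place.
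\end{lem}

\begin{proof}
As above, let $a$ generate a power of $\mfp$ and assume that $\varphi_a$ is monic. Suppose that $\varphi_a$ has constant coefficients, as it does when $\hgt(\varphi)=r$. Its set of preperiodic points is then $\overline\FF_q$. Every $\varphi_b$ maps this set into itself and so has constant coefficients. Thus $\varphi$ is isotrivial.

Now let $\hgt(\varphi)=r-1$, and suppose that some coefficient of $\varphi_a$ has a pole. Let $gT^P$ be the lowest term of $\varphi_a$. At any place $w$, the reduction of a stable model $u\varphi u^{-1}$ has height at least $r-1$, so its rank is $r$ or $r-1$. If the rank is $r$, then $|u|_w=1$ and $\varphi$ has good reduction. If the rank is $r-1$, then $|u|_w>1$ and the height is exactly $r-1$. In that case $u^{1-P}g$ is a unit, so $|g|_w>1$.

The second case occurs at the given pole. Hence $g$ is not constant and has a zero $v$. At $v$ the reduction is good and has height greater than $r-1$, so it is supersingular.
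\end{proof}

\subsection{Ramification groups and degree estimates}
Let $L/K_v$ be a finite abelian extension with group $\Delta$, valuation ring $\mathcal O_L$ and ramification index $e$. For $j\geq0$, let $\Delta_j$ be the group of $\sigma\in\Delta$ with $\operatorname{ord}_L(\sigma z-z)\geq j+1$ for all $z\in\mathcal O_L$.

\begin{lem}\label{lem:ram}
If $\Delta_j\neq\Delta_{j+1}$, then $[\Delta_j:\Delta_{j+1}]\leq q_v$ and $(j+1)|\Delta_j|\geq e$.
\end{lem}

\begin{proof}
By local class field theory, $\Delta_j/\Delta_{j+1}$ is a quotient of a graded piece of the unit filtration of $K_v$ \cite[XV, \S2]{Ser79}. This gives the first bound. The second is clear if $\Delta_j=\Delta_0$. Otherwise, let $j'\geq0$ be the preceding jump. By the Hasse--Arf theorem, the upper numbers of the jumps $j'$ and $j$ are integers. Their difference $(j-j')|\Delta_j|/e$ is therefore at least $1$.
\end{proof}

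Closed subsets of $\mathbb A^n$ are taken over $\oK$ with their reduced structure. For a proper closed subset $W$, let $\omega(W)$ be the least degree of a non-zero polynomial over $\oK$ vanishing on $W$. The following standard estimates are needed only for Theorem \ref{thm:intdim}.

\begin{prop}\label{prop:degree}
\leavevmode
\begin{enumerate}
\item \textup{(B\'ezout; see \cite[Proposition 3.3]{Phi86}.)} Let $X$ be cut out in an equidimensional closed set $S$ by polynomials of degree at most $M$, where $M\geq1$. The irreducible components of $X$ of codimension $\kappa$ in $S$ have total degree at most $M^\kappa\deg S$.
\item \textup{(Chardin \cite{Cha89}.)} If $W\subset\mathbb A^n$ is equidimensional of codimension $\kappa\geq1$, its Hilbert function in degree $\nu$ is at most $\binom{\nu+n-\kappa}{n-\kappa}\deg W$. Consequently $\omega(W)\leq n(\deg W)^{1/\kappa}$.
\end{enumerate}
\end{prop}

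\section{The polynomials $B_m$ and a discriminant inequality}\label{sec:disc}

From now on, $\Phi$ is a Frobenius lift at $v$ and $\hh(x)=\lim_kQ^{-k}h(\Phi^k(x))$. Let $P$ be the degree of the lowest term of $\Phi$. Then $2\leq P\leq Q$ and
\begin{equation}\label{eq:factor}
\Phi^k(T)=\prod_{\lambda\in\ker\Phi^k}(T-\lambda)^{P^k},
\end{equation}
where kernels are taken in $\oK$. We take logarithms to the base $Q$, so that $\val(x)=-\log|x|_v$ satisfies $\val(K^\times)=\mathbb Z$.

For a place $w$, put $R_w=\max(1,\max_{\lambda\in\ker\Phi}|\lambda|_w)$. We have $|\Phi(x)|_w=|x|_w^Q$ if $|x|_w>R_w$, and $|\Phi(x)|_w\leq R_w^Q$ otherwise. It follows that
$$g_w(x)=\lim_{k\to\infty}Q^{-k}\log^+|\Phi^k(x)|_w$$
exists, equals $\log|x|_w$ when $|x|_w>R_w$, and satisfies
\begin{equation}\label{eq:green}
g_w\circ\Phi=Qg_w,\qquad \bigl|g_w(x)-\log^+|x|_w\bigr|\leq\log R_w.
\end{equation}
Consequently $\hh(x)=\sum_w\int g_w(\gamma x)\,d\gamma$.

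Write $\|\sum a_iT^i\|_\rho=\max_i|a_i|_w\rho^i$ for the multiplicative Gauss norm. Since $\Phi'=0$, we can choose $0<\rho_w\leq1$ with $\|\Phi\|_{\rho_w}\leq\rho_w$. Then $\|\Phi^k\|_{\rho_w}\leq\rho_w$ for all $k$. If $\Phi$ has $w$-integral coefficients, and in particular if $w=v$, then $R_w=1$ and we take $\rho_w=1$. Set
$$C_w=\log(R_w^2/\rho_w),\qquad C=\sum_wC_w<\infty.$$

The constant in the next lemma does not depend on $m$. The proof uses a very well distributed sequence in the sense of Amice \cite{Ami64}, and replaces points by discs as in \cite{FRL06}.

\begin{lem}\label{lem:B}
For every place $w$ and every $m\geq0$ there is a monic $B_m\in\oK[T]$ of degree $m$ such that
$$\log|B_m(x)|_w\leq m\,g_w(x)+C_w\qquad\text{for all }x\in\oK.$$
\end{lem}

\begin{proof}
We omit the subscript $w$. Choose $k$ with $Q^k\geq m$ and put $V=\ker\Phi^k$. All elements of $V$ have absolute value at most $R$. The subgroups $\{\lambda\in V:|\lambda|\leq s\}$, for $s\geq0$, form a chain $V=U_0\supset\cdots\supset U_t=0$.

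Choose representatives $r_{i,a}$, with $0\leq a<[U_i:U_{i+1}]$, for $U_i/U_{i+1}$. For $j\geq0$ write
$$j\equiv\sum_{i<t}a_i[V:U_i]\pmod{|V|},\qquad 0\leq a_i<[U_i:U_{i+1}],$$
and put $\lambda_j=\sum_ir_{i,a_i}$. The map $j\mapsto\lambda_j$ induces a bijection from the residues modulo $[V:U_i]$ to $V/U_i$. So each coset of $U_i$ contains $\lambda_j$ for at least $m|U_i|/|V|-1$ indices $j<m$. Define $B_m=\prod_{j<m}(T-\lambda_j)$.

If $|x|>R$, then $\log|B_m(x)|=mg(x)$. Suppose that $|x|\leq R$. For $\lambda\in V$ we have
$$\log\max(|x-\lambda|,\rho)=\log R-\int_\rho^R\mathbf 1_{|x-\lambda|\leq s}\;d\log s.$$
For each $s$, the set $\{\lambda\in V:|x-\lambda|\leq s\}$ is empty or a coset of some $U_i$. Therefore
$$\log|B_m(x)|\leq\frac m{|V|}\sum_{\lambda\in V}\log\max(|x-\lambda|,\rho)+\log(R/\rho).$$
By \eqref{eq:factor}, the first term on the right is $mQ^{-k}\log\|\Phi^k(x+T)\|_\rho$. Additivity and \eqref{eq:green} give
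$$\log\|\Phi^k(x+T)\|_\rho\leq\log^+|\Phi^k(x)|\leq Q^kg(x)+\log R.$$
Since $m\leq Q^k$, the lemma follows.
\end{proof}

For $z\in\oK$, put $\delta(z)=\max(0,\val(z))\in[0,\infty]$.

\begin{prop}\label{prop:disc}
For every set $E\subset\oK$ with $N$ elements,
$$\int\sum_{\substack{x,y\in E\\ x\neq y}}\delta(\gamma x-\gamma y)\,d\gamma\leq2CN+2N\sum_{x\in E}\hh(x).$$
\end{prop}

\begin{proof}
Let $w\neq v$. The Vandermonde determinant of $\gamma E$ equals $\det(B_m(\gamma x))_{m<N,\,x\in E}$. By Lemma \ref{lem:B},
$$\sum_{x\neq y}\log|\gamma x-\gamma y|_w\leq2N\sum_xg_w(\gamma x)+2C_wN.$$
At $v$ we have
$$\log|\gamma x-\gamma y|_v\leq g_v(\gamma x)+g_v(\gamma y)-\delta(\gamma x-\gamma y).$$
Sum the last inequality over all pairs, add the other places, integrate, and apply \eqref{eq:product}.
\end{proof}

\section{Lower bounds for $\hh(\alpha)$}\label{sec:lower}

Proposition \ref{prop:disc} limits how close points of small height can be to one another at $v$. We now show that the conjugates of a point of very small height would exceed this limit.

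\subsection{Some lemmas}
For $x\in\oK$ and a finite set $Y\subset\oK$, put $\delta(x,Y)=\sum_{y\in Y}\delta(x-y)$. Images of sets are always taken without multiplicity.

\begin{lem}\label{lem:amp}
\leavevmode
\begin{enumerate}
\item $\delta(\Phi(x),\Phi(Y))\geq2\delta(x,Y)$.
\item If each fibre of $\Phi^k$ on $Y$ has at most $m$ elements, then
$$\delta(\Phi^k(x),\Phi^k(Y))\geq\min\bigl(1,Q^k\delta(x,Y)/m\bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a fibre of $\Phi$ on $Y$ that contributes to $\delta(x,Y)$. It contains some $y$ with $\val(x-y)>0$. The roots of $\Phi$ are $v$-integral, so $\val(x-y')\geq0$ for all $y'\in y+\ker\Phi$. By \eqref{eq:factor},
$$\val(\Phi(x)-\Phi(y))=P\sum_{y'\in y+\ker\Phi}\delta(x-y').$$
This is at least twice the contribution of the fibre.

(2) Since $\Phi\equiv T^Q\pmod v$, we have $\delta(\Phi(z))\geq\min(1,Q\delta(z))$. By induction, $\delta(\Phi^k(z))\geq\min(1,Q^k\delta(z))$. In each fibre choose $y$ with $\delta(x-y)$ maximal. These maxima add up to at least $\delta(x,Y)/m$, and $u\mapsto\min(1,u)$ is subadditive.
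\end{proof}

Fix an integer $l$ with $2^l\geq4(2C(Q+1)+1)$, and put
$$c_0=\frac1{2(Q+1)^2Q^l}.$$

\begin{lem}\label{lem:crit}
Let $X,Y\subset\oK$ be non-empty finite sets such that
\begin{enumerate}
\item $\int\delta(\gamma x,\gamma Y)\,d\gamma\geq1/4$ for every $x\in X$;
\item $\Phi^l(X)\cap\Phi^l(Y)=\varnothing$;
\item $|\Phi^l(Y)|\leq Q|\Phi^l(X)|$.
\end{enumerate}
Then some point of $X\cup Y$ has canonical height at least $c_0/|X|$.
\end{lem}

\begin{proof}
Let $m=|\Phi^l(X)|$, and let $\eta$ be the maximum of $\hh$ on $X\cup Y$. The set $E=\Phi^l(X)\cup\Phi^l(Y)$ has at most $(Q+1)m$ points, each of height at most $Q^l\eta$. By Lemma \ref{lem:amp}(1), the pairs in $\Phi^l(X)\times\Phi^l(Y)$ contribute at least $2^lm/4$ to the left side of Proposition \ref{prop:disc}. Hence
$$2^lm/4\leq2C(Q+1)m+2(Q+1)^2m^2Q^l\eta.$$
By the choice of $l$, we get $\eta\geq c_0/m\geq c_0/|X|$.
\end{proof}

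\subsection{The proof of Theorem \ref{thm:int}}
Let $F/K$ be a Galois extension, possibly infinite, in which the decomposition group $Z$ of $|\cdot|_v$ is central. Let $\alpha\in\oK$ have minimal polynomial $f$ over $F$, of degree $D$. Let $\Sigma$ be the set of roots of $f$, and put
$$d=|\Sigma|,\qquad s=D/d,\qquad\Sigma_k=\Phi^k(\Sigma),\qquad d_k=|\Sigma_k|.$$
Thus $s$ is the inseparable degree of $\alpha$. Each $\Sigma_k$ is an orbit of $\Aut(\oK/F)$. The fibres of $\Sigma\to\Sigma_k$ therefore have $d/d_k$ elements, and
\begin{equation}\label{eq:dk}
d_{k+1}\leq d_k\leq(Q/P)d_{k+1}.
\end{equation}

The group $\Gal(F/K)$ permutes the orbits of $\Aut(\oK/F)$. Let $Z_0$ be the stabilizer of $\Sigma$ in $Z$, which is also the stabilizer of $f$. Let $L\subset FK_v$ be its fixed field. Then $L/K_v$ is a finite abelian extension with group $\Delta=Z/Z_0$, and we write $e$ for its ramification index. The sets $\sigma\Sigma$, for $\sigma\in\Delta$, are pairwise disjoint.

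\begin{lem}\label{lem:cong}
Let $x\in\Sigma$ and $\sigma\in\Delta$. There is a function $\varepsilon\geq0$ on $G_K$, with $\int\varepsilon\,d\gamma\leq2Qd\,\hh(\alpha)$, such that the following hold for all $\gamma\in G_K$.
\begin{enumerate}
\item If $\sigma\in\Delta_j$, then
$$\delta(\gamma x,\gamma\sigma\Sigma)\geq\frac{j+1}{es}-\varepsilon(\gamma).$$
\item If $\sigma$ induces the $Q$-th power map on the residue field of $L$, then
$$\delta(\gamma\Phi(x),\gamma\sigma\Sigma)\geq\frac1{es}-\varepsilon(\gamma).$$
\end{enumerate}
\end{lem}

\begin{proof}
Take $\varepsilon(\gamma)=Qd\,g_v(\gamma x)+\sum_{y\in\sigma\Sigma}g_v(\gamma y)$, and recall that $g_v=\log^+|\cdot|_v$.

Since $Z$ is central, $Z_0$ fixes the conjugate polynomial $f^\gamma$, and $\sigma\gamma\Sigma=\gamma\sigma\Sigma$. In particular $f^\gamma\in L[T]$. Let $f_1\in\mathcal O_L[T]$ be a scalar multiple of $f^\gamma$ with Gauss norm $1$. The polynomial $f_1^\sigma$ also has Gauss norm $1$, and its roots are the points of $\gamma\sigma\Sigma$, each with multiplicity $s$. Hence, for $z\in\oK$,
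\begin{equation}\label{eq:gauss}
\frac{\val f_1^\sigma(z)}s=\sum_{y\in\sigma\Sigma}\bigl(\val(z-\gamma y)+g_v(\gamma y)\bigr)\leq\delta(z,\gamma\sigma\Sigma)+\sum_{y\in\sigma\Sigma}g_v(\gamma y).
\end{equation}

In case (1), the coefficients of $f_1^\sigma-f_1$ have valuation at least $(j+1)/e$. Since $f_1(\gamma x)=0$, we get
$$\val f_1^\sigma(\gamma x)\geq(j+1)/e-Dg_v(\gamma x).$$
In case (2), the coefficients of $f_1^\sigma\circ\Phi-f_1^Q$ have valuation at least $1/e$, so
$$\val f_1^\sigma(\Phi(\gamma x))\geq1/e-QDg_v(\gamma x).$$
Both assertions now follow from \eqref{eq:gauss}.
\end{proof}

\begin{thm}\label{thm:main}
Let $F/K$ be a Galois extension in which the decomposition group at $v$ is central. Let $\alpha\in\oK$ satisfy $\hh(\alpha)>0$. Suppose that $v$ is unramified in $F$, or that $\alpha\in K^{\sep}$. Then
$$\hh(\alpha)\geq\frac{c_0}{2Q^{l+2}[F(\alpha):F]}.$$
\end{thm}

\begin{proof}
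Since $c_0\leq1/4$, we may assume that
\begin{equation}\label{eq:small}
\hh(\alpha)\leq\frac1{8Q^{l+2}D}.
\end{equation}

\emph{Case 1: $e\leq Q^l$.} By \eqref{eq:dk}, $Q^kd_k\geq P^kd$. So there is a least $k$ with $Q^kd_k\geq2eD$. We have $k\geq1$, and minimality gives
\begin{equation}\label{eq:k}
Q^kd_k\leq Q\cdot Q^{k-1}d_{k-1}<2QeD.
\end{equation}
Choose $\sigma$ as in Lemma \ref{lem:cong}(2), and put $X=\Sigma_{k+1}$ and $Y=\sigma\Sigma_k$. We check the conditions of Lemma \ref{lem:crit}.

Let $x\in\Sigma$. By \eqref{eq:small}, the function $\varepsilon$ of Lemma \ref{lem:cong} has integral at most $1/(4es)$. So $\varepsilon(\gamma)\leq1/(2es)$ on a set of measure at least $1/2$. On this set $\delta(\gamma\Phi(x),\gamma\sigma\Sigma)\geq1/(2es)$, and Lemma \ref{lem:amp}(2) gives
$$\delta(\gamma\Phi^{k+1}(x),\gamma Y)\geq\min\Bigl(1,\frac{Q^kd_k}{2esd}\Bigr)=1.$$
This proves condition (1). The points of $\Phi^l(X)$ have height $Q^{k+l+1}\hh(\alpha)$ and those of $\Phi^l(Y)$ have height $Q^{k+l}\hh(\alpha)$, which proves (2). Condition (3) follows from \eqref{eq:dk}.

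We conclude that $Q^{k+1}\hh(\alpha)\geq c_0/d_k$. By \eqref{eq:k}, $\hh(\alpha)\geq c_0/(2Q^2eD)$, which gives the assertion.

\emph{Case 2: $e>Q^l$.} Here $v$ ramifies in $F$. So $\alpha$ is separable, $s=1$ and $d=D$. Let $\Delta'$ be the stabilizer of $\Sigma_l$ in $\Delta$. The disjoint sets $\sigma\Sigma$, for $\sigma\in\Delta'$, each contain a preimage of $\Phi^l(\alpha)$ under $\Phi^l$. Hence
$$|\Delta'|\leq Q^l<e=|\Delta_0|.$$
Let $j\geq0$ be the largest index with $\Delta_j\not\subset\Delta'$. Then $\Delta_{j+1}\subset\Delta'$, and Lemma \ref{lem:ram} applies to $j$. The number $t=|\Delta_j\setminus\Delta'|$ satisfies $|\Delta_j|/2\leq t\leq Q^{l+1}$. Put
$$X=\Sigma,\qquad Y=\bigsqcup_{\sigma\in\Delta_j\setminus\Delta'}\sigma\Sigma.$$
For $x\in X$, Lemmas \ref{lem:cong}(1) and \ref{lem:ram}, together with \eqref{eq:small}, give
$$\int\delta(\gamma x,\gamma Y)\,d\gamma\geq\frac{t(j+1)}e-2tQD\,\hh(\alpha)\geq\frac12-\frac14.$$
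The set $\Phi^l(Y)$ is a union of orbits $\sigma\Sigma_l$, none of which equals $\Sigma_l$. There are at most $[\Delta_j:\Delta_{j+1}]\leq Q$ distinct ones. So Lemma \ref{lem:crit} applies, and $\hh(\alpha)\geq c_0/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int} and Corollary \ref{cor:int}]
Make the extension and the isomorphism of Lemma \ref{lem:lift}. This multiplies $\hh$ by a constant and enlarges $F$, so it does not increase $[F(\alpha):F]$. By Lemma \ref{lem:lift}(2), Theorem \ref{thm:main} applies in both cases. The corollary follows from Lemma \ref{lem:rank2}, since $\hgt(\varphi)\geq1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:intdim}}
We let $\Phi$ act coordinatewise on $\mathbb A^n$. This map extends to a finite endomorphism of $\mathbb P^n$ that pulls $\mathcal O(1)$ back to $\mathcal O(Q)$. For $x\in\oK^n$, put $g_w(x)=\max_ig_w(x_i)$, so that $\sum_w\int g_w(\gamma x)\,d\gamma\leq\hh(x)$.

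We first describe periodic subvarieties by a standard stabilizer count; compare \cite{Hin88}.

\begin{lem}\label{lem:periodic}
Assume $P<Q$. Let $V\subsetneq\mathbb A^n$ be closed and irreducible, with $\Phi^m(V)=V$ for some $m\geq1$. If $\Phi^j(\alpha)\in V$ for some $j$, then $\alpha$ lies in a proper algebraic subgroup stable under $\Phi^m$.
\end{lem}

\begin{proof}
For $k\geq1$, write $\Phi^{mk}(T)=\Psi(T)^{P^{mk}}$, where $\Psi$ is separable and additive of degree $M=(Q/P)^{mk}$. By the projection formula, $\Phi^{mk}:V\to V$ has degree $Q^{mk\dim V}$. The $P^{mk}$-th power map has degree $P^{mk\dim V}$ on $\Psi(V)$. Therefore $\Psi:V\to\Psi(V)$ has degree $M^{\dim V}$.

Let $S=\{z:V+z=V\}$. As $\Psi$ is an \'etale Galois cover of $\mathbb A^n$, the last degree equals $|S\cap(\ker\Psi)^n|$. By Proposition \ref{prop:degree}(1), this is at most $M^{\dim S}\deg S$. Letting $k\to\infty$ gives $\dim S\geq\dim V$.

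Thus $V$ is a coset of the identity component $S^0$, and $\Phi^m(S^0)=S^0$. The preimage of $S^0$ under the finite map $(\Phi^m-1)\Phi^j$ is the required subgroup.
\end{proof}

In the rest of this subsection, $\alpha\in(K^{\sep})^n$, the set $\Sigma$ is its $G_K$-orbit, and $\Sigma_j=\Phi^j(\Sigma)$. Define integers
$$J_0=0,\qquad J_{t+1}=J_t+(2n^2Q^{J_t})^n,\qquad J=J_n.$$
Fix $k$ with $P^kQ^{-J}\geq2(nC+1)$. Neither $J$ nor $k$ depends on $\alpha$. Put
$$E=\Sigma_k\cup\cdots\cup\Sigma_{k+J}.$$
By Galois descent, the polynomials of bounded degree that vanish on a $G_K$-stable subset of $(K^{\sep})^n$ form a space defined over $K$.

\begin{lem}\label{lem:congdim}
Let $0\leq j\leq J$. Let $G\in\oK[T_1,\ldots,T_n]$ have $v$-integral coefficients and degree at most $N$, and suppose that $G$ vanishes on $\Sigma_{k+j}$. Then
$$\log|G(z)|_v\leq Ng_v(z)-P^kQ^{-J}\qquad\text{for all }z\in E.$$
\end{lem}

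\begin{proof}
Write $G\circ\Phi^k=G_0^{P^k}$. The polynomial $G_0$ is $v$-integral, has degree at most $M=N(Q/P)^k$, and vanishes on $\Sigma_j$. We claim that, for $x\in\Sigma$ and $0\leq i\leq J$,
\begin{equation}\label{eq:G0}
\val G_0(\Phi^i(x))\geq Q^{-J}-MQ^ig_v(x).
\end{equation}
The space of polynomials of degree at most $M$ vanishing on $\Sigma_j$ has a $v$-integral basis over $K$ that stays independent modulo $v$. The polynomial $G_0$ is a $v$-integral combination of this basis. To prove \eqref{eq:G0}, we may therefore assume that $G_0$ has coefficients in $K$. Then
$$(G_0\circ\Phi^i)^{Q^{J-i}}\equiv G_0^{Q^J}\equiv(G_0\circ\Phi^j)^{Q^{J-j}}\pmod v.$$
These polynomials have degree at most $MQ^J$, and the last one vanishes at $x$. Hence
$$Q^{J-i}\val G_0(\Phi^i(x))\geq1-MQ^Jg_v(x),$$
which implies \eqref{eq:G0}. Now multiply \eqref{eq:G0} by $P^k$ and take $z=\Phi^{k+i}(x)$.
\end{proof}

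\begin{prop}\label{prop:omega}
If $2nQ^{n(k+J)}\omega_K(\alpha)\hh(\alpha)\leq1$, then
$$\omega(E)\leq2n\,\omega(\Sigma_{k+j})\qquad\text{for all }0\leq j\leq J.$$
\end{prop}

\begin{proof}
Put $\omega=\omega(\Sigma_{k+j})$ and $N=2n\omega$. Taking the image under $\Phi$ multiplies the degree of a hypersurface by at most $Q^{n-1}$. So $\omega\leq Q^{(n-1)(k+J)}\omega_K(\alpha)$, and therefore $N\hh(z)\leq1$ for all $z\in E$.

Let $H$ and $H'$ be the ranks of the evaluation maps on $E$ and on $\Sigma_{k+j}$, for polynomials of degree at most $N$. Order the monomials of degree at most $N$ compatibly with their degree. Let $\mathcal I$ consist of those whose restriction to $E$ is not a linear combination of earlier ones. Then $|\mathcal I|=H$, and there are $z_1,\ldots,z_H\in E$ with
$$\Theta=\det(z_a^I)_{1\leq a\leq H,\;T^I\in\mathcal I}\neq0.$$
Fix $\gamma\in G_K$, and note that $\gamma z_a\in E$.

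Let $w\neq v$. On $E$, the polynomial $\prod_iB_{I_i}(T_i)$ equals $T^I$ plus a combination of earlier members of $\mathcal I$. Replacing each $T^I$ by this polynomial does not change the determinant. By Lemma \ref{lem:B},
$$\log|\gamma\Theta|_w\leq\sum_a\bigl(Ng_w(\gamma z_a)+nC_w\bigr).$$

In the span of $\mathcal I$, the polynomials vanishing on $\Sigma_{k+j}$ form a subspace of dimension $H-H'$. By Gaussian elimination, a change of basis that is invertible over the valuation ring of $|\cdot|_v$ puts $H-H'$ basis vectors in this subspace. By Lemma \ref{lem:congdim},
$$\log|\gamma\Theta|_v\leq\sum_aNg_v(\gamma z_a)-(H-H')P^kQ^{-J}.$$
The product formula now gives $(H-H')P^kQ^{-J}\leq H(nC+1)$. By the choice of $k$, we have $H\leq2H'$.

The multiples of a polynomial of degree $\omega$ vanishing on $\Sigma_{k+j}$ show that
$$\frac{H'}{\binom{N+n}n}\leq1-\prod_{i=1}^n\Bigl(1-\frac\omega{N+i}\Bigr)<1-\Bigl(1-\frac1{2n}\Bigr)^n\leq\frac12.$$
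Hence $H<\binom{N+n}n$, so some non-zero polynomial of degree at most $N$ vanishes on $E$.
\end{proof}

The last step is a zero estimate of the kind used in \cite{Phi86,AD99}. Because Proposition \ref{prop:omega} holds for every $j$ with the same factor $2n$, the descent argument of \cite{AD99} is not needed.

\begin{thm}\label{thm:dim}
Assume $P<Q$. If $\alpha\in(K^{\sep})^n$ lies in no proper algebraic subgroup stable under a positive iterate of $\Phi$, then
$$\hh(\alpha)>\frac1{2nQ^{n(k+J)}\omega_K(\alpha)}.$$
\end{thm}

\begin{proof}
Suppose not, so that Proposition \ref{prop:omega} applies. Let $G\neq0$ be a polynomial over $K$ of degree $N=\omega(E)$ that vanishes on $E$. For $0\leq t\leq n$, put
$$X_t=\{x\in\mathbb A^n: G(\Phi^i(x))=0\text{ for }0\leq i\leq J_t\}.$$
This set is $G_K$-stable and contains $\Phi^{k+j}(\alpha)$ for $0\leq j\leq J-J_t$. Let $m_t$ be the largest dimension of an irreducible component of $X_t$ through one of these points. Then $n-1\geq m_0\geq\cdots\geq m_n\geq0$, so $m_t=m_{t+1}$ for some $t<n$. Put $\kappa=n-m_t$.

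Choose a component of $X_{t+1}$ of dimension $m_t$ through a point $\Phi^{k+j}(\alpha)$ with $j\leq J-J_{t+1}$. Let $V$ be the union of its $G_K$-conjugates. For $0\leq i\leq J_{t+1}-J_t$, the set $\Phi^i(V)$ lies in $X_t$ and contains $\Sigma_{k+j+i}$, where $j+i\leq J-J_t$. By the definition of $m_t$, it is the union of one $G_K$-orbit of components of $X_t$.

These sets $\Phi^i(V)$ are distinct. Otherwise a positive iterate of $\Phi$ would permute the components of one of them, contrary to Lemma \ref{lem:periodic}. There are more than $(2n^2Q^{J_t})^n$ of them, and $X_t$ is defined by polynomials of degree at most $Q^{J_t}N$. By Proposition \ref{prop:degree}(1), one of them satisfies
$$\deg\Phi^i(V)<\frac{(Q^{J_t}N)^\kappa}{(2n^2Q^{J_t})^n}\leq\Bigl(\frac N{2n^2}\Bigr)^\kappa.$$
Proposition \ref{prop:degree}(2) then gives $\omega(\Sigma_{k+j+i})<N/(2n)$. This contradicts Proposition \ref{prop:omega}.
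\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intdim}]
The extension and the isomorphism of Lemma \ref{lem:lift} do not increase the obstruction index, and they give $\Phi=\varphi_a$. As $\varphi$ is not isotrivial, Lemma \ref{lem:rank2} shows that $\hgt(\varphi)<r$, that is, $P<Q$. Now apply Theorem \ref{thm:dim}.
\end{proof}

\subsection{Further directions and obstructions}
Suppose that $\varphi$ has special characteristic and rank at least three. Proposition \ref{prop:disc} and Lemma \ref{lem:amp}(1) do not use the congruence $\Phi\equiv T^Q$. They hold for any monic $\varphi_a$ with $0\neq a\in\mfp$, at any place of good reduction. What is missing without a supersingular place is a congruence to amplify. At a general place, Frobenius satisfies a polynomial of degree $r$ over $A$. The resulting congruence involves $r+1$ conjugates of $\alpha$, whereas a discriminant detects only congruences between two.

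In generic characteristic, both ingredients fail. At the places above infinity, $0$ is a repelling fixed point of $\varphi_a$, so the radius $\rho_w$ of Section \ref{sec:disc} does not exist. Moreover, all non-zero endomorphisms are separable, so Lemma \ref{lem:amp}(1) loses its factor $2$. Conjecture \ref{cjt} for the Carlitz module is therefore outside the reach of this method.

\begin{thebibliography}{ADZ14}

\bibitem[Ami64]{Ami64} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem[AD99]{AD99} F. Amoroso and S. David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem[ADZ14]{ADZ14} F. Amoroso, S. David and U. Zannier, \emph{On fields with Property (B)}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem[ADv00]{ADv00} F. Amoroso and R. Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

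\bibitem[AZ00]{AZ00} F. Amoroso and U. Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem[Bak06]{Bak06} M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem[Bau15]{Bau15} H. Bauch\`ere, \emph{Minoration de la hauteur canonique pour les modules de Drinfeld \`a multiplications complexes}, J. Number Theory \textbf{157} (2015), 291--328.

\bibitem[BG19]{BG19} V. Bosser and A. Galateau, \emph{Lower bounds for the canonical height on Drinfeld modules}, Int. Math. Res. Not. IMRN (2019), 165--200.

\bibitem[CS82]{CS82} D. C. Cantor and E. G. Straus, \emph{On a conjecture of D. H. Lehmer}, Acta Arith. \textbf{42} (1982), 97--100.

\bibitem[Cha89]{Cha89} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

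\bibitem[DP08]{DP08} S. David and A. Pacheco, \emph{Le probl\`eme de Lehmer ab\'elien pour un module de Drinfel'd}, Int. J. Number Theory \textbf{4} (2008), 1043--1067.

\bibitem[Dem18]{Dem18} L. Demangos, \emph{Lehmer problem and Drinfeld modules}, J. Number Theory \textbf{189} (2018), 147--185.

\bibitem[Den92]{Den92} L. Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem[Dob79]{Dob79} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[FRL06]{FRL06} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[Ghi07]{Ghi07} D. Ghioca, \emph{The local Lehmer inequality for Drinfeld modules}, J. Number Theory \textbf{123} (2007), 426--455.

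\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Ergeb. Math. Grenzgeb. (3), vol. 35, Springer, Berlin, 1996.

\bibitem[Hab13]{Hab13} P. Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. \textbf{162} (2013), 2027--2076.

\bibitem[Hin88]{Hin88} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[Phi86]{Phi86} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol. 67, Springer, New York, 1979.

\end{thebibliography}

\end{document}
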